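# A short proof that forests have universal geometric graphs with O(n log n) edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frati, Hoffmann and Tóth proved that some geometric graph with $n$ vertices and $O(n\log n)$ edges contains a crossing-free copy of every $n$-vertex forest. We give a short, self-contained proof. The embedding is a single greedy recursion along heavy paths, with no case distinction.

## 1. Introduction

A *geometric graph* has distinct points of the plane as vertices and straight segments as edges, with no vertex in the interior of an edge. We reprove the main theorem of Frati, Hoffmann and Tóth [5].

**Theorem.** *For every $n\ge 1$ there is a geometric graph with exactly $n$ vertices and $O(n\log n)$ edges that contains a crossing-free copy of every $n$-vertex forest.*

**Previous work.** Chung and Graham [3] showed that $\Omega(n\log n)$ edges are necessary even if crossings are ignored, and they gave a matching construction for this abstract problem [4]. A gap in their proof was noticed and repaired in [5]; see also [10]. Becker, Panagiotou and Pasch [1] simplified and improved the abstract construction. He, Salia and Tompkins [9] recently obtained $(1+o(1))\,n\ln n$ edges, matching the lower bound of Győri, Li, Salia and Tompkins [8]. These improvements do not address crossings.

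To my knowledge, the only previous proof of the geometric theorem is that of [5]. In its arXiv version, it draws an enlarged Chung–Graham graph, with fewer than $5(n+1)\log_2(n+1)$ edges for $n=2^h-1$, and embeds trees recursively onto intervals of that graph. The main difficulty is that using a point leaves a hole in an interval. To return to true intervals, the proof uses crossing-preserving isomorphisms, a vertex replacement lemma, and separators chosen according to the position of the hole. Its induction carries one or two distinguished vertices and five side conditions, and has eight cases.

**What is new.** We let the holes stay. Give each integer a weight, the largest power of two dividing it. We embed trees onto any set $S$ whose holes are higher than all points of $S$ and have weight greater than $|S|/4$. This property survives when we take consecutive points of $S$, remove the highest one, and pass to a consecutive part of size at most $|S|/2$ (Lemma 2). A heavy path supplies exactly this halving. The resulting induction has one root, one side condition and one case.

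Sections 2–4 contain the whole proof and use no outside result. Ignoring the geometry, they also prove the Chung–Graham theorem. The optional Section 5 shows that the simplification costs nothing in the number of edges: $\frac{17}{4}n\log_2 n+O(n)$ edges suffice.

**Borrowed ideas.** Points with rapidly increasing heights are used in [5], following [2, 7], and Lemma 1 is a variant of Observation 1 of [5]. Placing a path on the highest points of consecutive intervals also appears in [5]. Essentially the same weights are used there for caterpillars, following [6]. Heavy paths are due to Sleator and Tarjan [11].

## 2. The graph

The *weight* $w(x)$ of $x\in[n]=\{1,\dots,n\}$ is the largest power of $2$ dividing $x$. Process the elements of $[n]$ in order of nondecreasing weight, breaking ties arbitrarily. For each $x$ do the following.

1. Place a point with abscissa $x$, higher than all earlier points and strictly above every line through two earlier points. Call this point $x$ as well.
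2. Join $x$ to the $8w(x)$ nearest earlier points on its left and to the $8w(x)$ nearest earlier points on its right. Nearness is measured by abscissa. If a side has fewer earlier points, take them all.

Call the result $G$. Note that "earlier" means the same as "lower", and that points of larger weight are higher. No three points are collinear, so $G$ is a geometric graph, and edges with a common endpoint do not cross.

At most $n/2^j$ points have weight $2^j$, so
$$|E(G)|\le 16\sum_{x=1}^n w(x)\le 16\,n\,(1+\log_2 n).$$

## 3. Two lemmas

A vertex $b$ of a subgraph $D$ of $G$ is *exposed in $D$* if the open vertical ray going up from $b$ meets no edge of $D$.

**Lemma 1.** *Let $b$ be exposed in $D$, and let $a\ne b$ be a point of $G$ such that no vertex of $D$ is higher than $a$. Then the segment $ab$ crosses no edge of $D$.*

*Proof.* Suppose that $ab$ crosses an edge $cd$ of $D$. Then $a,b,c,d$ are distinct. The rays from $b$ that meet $cd$ fill the convex angle $cbd$, which is the intersection of two half-planes bounded by the lines $bc$ and $bd$. The point $a$ lies in this angle, and by construction it lies strictly above both lines. So both half-planes are the upper ones, and the angle contains the upward ray from $b$. This ray therefore meets $cd$, a contradiction. ∎

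Let $S\subseteq[n]$. A *run* of $S$ is a nonempty intersection of $S$ with an interval. A *hole* of $S$ is an integer that lies between two elements of $S$ but is not in $S$. Call $S$ **good** if
$$\text{every hole $h$ of $S$ is higher than all points of $S$ and satisfies } |S|<4w(h).$$

**Lemma 2.** *Let $S$ be good, let $R$ be a run of $S$, and let $x$ be the highest point of $R$. Then:*

*(a) $x$ is adjacent in $G$ to every other point of $R$;*

*(b) every run $S'$ of $R\setminus\{x\}$ with $|S'|\le |S|/2$ is good.*

*Proof.* We first show that
$$\min\{|R|,\ |S|/2\}<4w(x).\tag{1}$$
Suppose that $|R|\ge 4w(x)$. Then the interval $[\min R,\max R]$ contains an integer $h\equiv 2w(x)\pmod{4w(x)}$. It has weight $2w(x)$, so it is higher than $x$. Hence $h$ is not in the run $R$, and must be a hole of $S$. Thus $|S|<4w(h)=8w(x)$, which proves (1).

(a) The holes of $S$ are higher than $x$, so $R$ contains every point of $[\min R,\max R]$ that is lower than $x$. By (1), $|R|<8w(x)$. So each point of $R\setminus\{x\}$ is among the $8w(x)$ nearest lower points on its side of $x$.

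(b) A hole of $S'$ is a hole of $S$ or is $x$ itself. Holes of $S$ satisfy the required conditions because $S'\subseteq S$. The point $x$ is higher than all points of $S'$, and $|S'|<4w(x)$ by (1). ∎

## 4. The embedding

**Proposition 3.** *Let $S$ be good, and let $T$ be a rooted tree with $|S|$ vertices. Then $G$ contains a crossing-free copy of $T$ with vertex set $S$ in which the root is exposed.*

The Theorem follows at once: add edges to the forest to make it a tree, choose any root, and take $S=[n]$, which has no holes.

*Proof.* We use induction on $|S|$, the statement being trivial for $|S|=1$.

Walk from the root to a leaf, always moving to a child with the largest subtree. Let $v_1,\dots,v_k$ be this path. Call the components of $T-\{v_1,\dots,v_k\}$ *branches*. Each branch is the subtree rooted at a child of some $v_i$. It is no larger than the disjoint subtree rooted at $v_{i+1}$, so it has at most $|S|/2$ vertices. Let $T_i$ be the tree formed by $v_i$ and the branches attached to it.

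*Placing the vertices.* Cut $S$ from left to right into runs $R_1,\dots,R_k$ with $|R_i|=|V(T_i)|$. Put $v_i$ at the highest point $x_i$ of $R_i$. Cut the set $R_i\setminus\{x_i\}$ into runs, one for each branch at $v_i$ and of the same size as that branch. (A run may have points on both sides of $x_i$.) These runs are good by Lemma 2(b). By induction, draw each branch on its run, without crossings and with its root exposed.

*The remaining edges are in $G$.* Lemma 2(a), applied to $R_i$, gives the edges from $x_i$ to the roots of its branches. Applied to the run $R_i\cup R_{i+1}$, whose highest point is $x_i$ or $x_{i+1}$, it gives the edge $x_ix_{i+1}$.

*There are no crossings.* The branches at $v_i$ lie in disjoint vertical strips. So their union is crossing-free, and their roots are exposed in it. By Lemma 1, the edges from $x_i$ to these roots cross no edge of this union. Thus each $T_i$ is drawn without crossings.

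The trees $T_1,\dots,T_k$ also lie in disjoint vertical strips. Each $x_i$ is exposed in their union, since it is the highest point of $T_i$. The edge $x_ix_{i+1}$ meets only the strips of $T_i$ and $T_{i+1}$. It crosses neither tree, by Lemma 1 with $D=T_i\cup T_{i+1}$, with $a$ its higher end and $b$ its lower end. Finally, the path $x_1\dots x_k$ runs from left to right, so it does not cross itself and it leaves the root $x_1$ exposed. ∎

This completes the proof of the Theorem.

## 5. A supplement on the constant

Many edges of $G$ are never used. Deleting them gives a leading constant smaller than the $5$ quoted above.

**Proposition 4.** *The Theorem holds with at most $\frac{17}{4}\,n\log_2 n+O(n)$ edges.*

*Proof.* Break ties in Section 2 as follows. Among the points of weight $w$, first process those congruent to $w$ modulo $4w$, then those congruent to $3w$, each class from left to right. Run the embedding of Section 4, starting from $[n]$.

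We claim that in every set arising in the recursion, the holes have distinct weights. At a first failure, in the notation of Lemma 2(b), both $x$ and some hole $h$ of $S$ are holes of $S'$, and they have the same weight $w$. Then $|S'|\le|S|/2<2w$. On the other hand, every hole of $S'$ is at least as high as $x$, and is therefore a multiple of $w$. Since $|x-h|\ge 2w$, the set $S'$ has at least $2w-2$ points between $x$ and $h$, and at least one beyond each of them. So $|S'|\ge 2w$, a contradiction.

Every edge used joins the highest point $x$ of a run of such a set $S$ to another point $z$ of that run. Put $w=w(x)$. Between $x$ and $z$, the points higher than $x$ are holes of $S$, and the points lower than $x$ belong to $S$.

- Suppose that $x\equiv 3w\pmod{4w}$ and $z<x$. If $z\le x-5w$, then $x-w$ and $x-5w$ are two holes of weight $2w$, contrary to the claim. So $z$ is among the $5w$ nearest lower points on the left of $x$.
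- Otherwise, let $h=x+4w$ if $x\equiv 3w\pmod{4w}$, and let $h=x\pm2w$, on the side of $z$, if $x\equiv w\pmod{4w}$. If $|z-x|\ge|h-x|$, then $h$ is a point of weight $w$ higher than $x$. It is then a hole of $S$, so $|S|<4w$. Thus $|z-x|<4w$ or $|S|<4w$. Either way, $z$ is among the $4w$ nearest lower points on its side of $x$.

So a point of weight $w$ needs at most $8w$ edges to lower points if it is in the first class, and at most $9w$ if it is in the second. Each class has at most $n/(4w)+1$ members. Summing $17w\,(n/(4w)+1)$ over the powers of two $w\le n$ gives the bound. ∎
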